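\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Uniqueness in inverse acoustic scattering by screens and apertures with phaseless far-field data at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the modulus of the far-field pattern, generated by single plane waves at one frequency, determines a scatterer up to translation. We prove that it does for every smoothly bounded flat screen or aperture in three dimensions. The shape may be non-convex, multiply connected or disconnected, although such shapes are not determined in the Kirchhoff approximation. The same data also determine an arbitrary obstacle or inhomogeneous medium placed over an unknown screen or behind an unknown aperture, and a cavity behind an unknown connected aperture. No superposition of incident waves and no known reference object is used, and there is no smallness, analyticity or genericity assumption on the shapes. The phase is recovered from the interference of singly and doubly diffracted edge waves.
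\end{abstract}

%=============================================================
\section{Introduction}

Most of inverse scattering theory assumes that the complex far-field pattern $u^\infty$ is known \cite{CK13}. In many experiments only the cross section $|u^\infty|^2$ can be recorded. For plane-wave incidence this quantity does not change when the scatterer is translated \cite{KR97}. The basic question, which in potential scattering is discussed in \cite[Chapter X]{CS89}, is whether translation is the only ambiguity. Numerical reconstructions of obstacles and cracks suggest that it often is \cite{KR97, IK10, GDM18}, but there are few proofs. The radius of a small sound-soft ball is determined by one intensity \cite{LZ10}. For lossless scatterers, unitarity determines the phase up to conjugation when the cross section satisfies a smallness condition \cite{New68, Mar69}. High-frequency backscattering has been used for polyhedra \cite{LL15}.

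Uniqueness for general scatterers has been obtained by building an interference into the experiment. One can superpose two plane waves \cite{ZZ17, XZZ18a}, or add a known ball and superpose incident waves \cite{ZG18, XZZ18b}. One can also measure the total near field, which contains the incident wave as a reference \cite{Kli14, Nov15, OLS}. Our starting point is the work of Zhang, Sun, Guo and Liu \cite{ZSGL19}. They determine bounded scatterers and locally perturbed half-planes from near-field intensities generated by superpositions of two point sources; see also \cite{XZZ19}. A superposition gives the relative phase of two scattered waves almost directly. The cross section of single plane waves contains no such reference.

The difficulty is already visible for a flat screen or aperture of shape $D\subset\R^2$. With phase, one incident wave determines a flat sound-soft screen \cite{BPS20}. Without phase, the Kirchhoff approximation gives only the modulus of the Fourier transform of the indicator function of $D$. This determines a planar convex body up to translation and point reflection \cite{AB09}, but it does not determine non-convex sets \cite{BBD10}. For example, two rows of equal small discs, centred at
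\begin{equation}\label{homometric}
\{0,1,4,10,12,17\}\qquad\text{and}\qquad\{0,1,8,11,13,17\},
\end{equation}
are not congruent and have the same Kirchhoff intensities at all frequencies, because the two sets have the same differences.

In this paper we show that the exact wave equation has no such ambiguity. The data are the values of $|u^\infty|$ at one wavenumber, on an arbitrarily small open set of pairs of directions. They determine each of the following up to translation:
\begin{itemize}
\item a flat screen with smooth boundary, together with an arbitrary obstacle or medium above it, provided that the screen projects beyond this body in two opposite directions (Theorem \ref{thm:bounded});
\item an aperture with smooth boundary in a plane, the boundary condition on the plane, and an obstacle, medium or cavity behind it (Theorem \ref{thm:half}).
\end{itemize}
The screen or aperture is one of the unknowns. We know of no earlier published uniqueness theorem for these data that allows shapes of arbitrary size and topology.

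The key observation is that a scatterer with an edge supplies its own reference wave. We continue the data analytically to evanescent waves of large spatial frequency. Waves diffracted once at the edge and waves diffracted twice then have expansions whose exponents differ by half an odd integer. Their interference can therefore be separated, and it yields a quadratic equation for the doubly diffracted wave. The sign of the radiated power selects the correct root, and unique continuation from the edge recovers everything else. Examining an autocorrelation near two opposite extreme points is a technique from the covariogram problem \cite{BSV02}. That multiple scattering carries phase information is an old idea in crystallography \cite{Lip49}, and the picture of edge waves is Keller's \cite{Kel62}. A sign condition was used to exclude complex conjugation in \cite{XZZ18a}. The argument needs an edge, and we do not settle the question for a general smooth obstacle standing alone.

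The paper is organized as follows. Section \ref{sec:bounded} develops the method and applies it to bounded scatterers. Section \ref{sec:half} treats locally perturbed half-spaces.

%=============================================================
\section{Uniqueness for inverse scattering by bounded scatterers}\label{sec:bounded}

\subsection{Problem setting}

Points of $\R^3$ are written $X=(x,t)$ and $Y=(y,s)$ with $x,y\in\R^2$. The wavenumber $k>0$ is fixed, and $\Phi(X,Y)=\ee^{\ii k|X-Y|}/(4\pi|X-Y|)$. Throughout, $D\subset\R^2$ is a nonempty bounded open set that lies locally on one side of its $C^\infty$ boundary. It need not be connected or simply connected.

A \emph{body} $B$ is one of the following.
\begin{itemize}
\item An obstacle of class $C^2$ with connected exterior. It is sound-soft, or it satisfies $\partial_\nu u+\ii k\lambda u=0$ with a constant $\lambda\ge0$.
\item A medium with piecewise continuous refractive index $n$, where $\operatorname{Re}n>0$, $\im n\geq 0$, and $n-1$ is supported in the bounded set $\overline B$. The case $n\equiv1$, $B=\emptyset$ is allowed.
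\end{itemize}

\begin{definition}[Admissible scatterer]\label{def:scatterer}
Let $\theta_0\in\R^2$ be a unit vector. A sound-soft screen $\overline D\times\{0\}$ and a body $B$ form an admissible scatterer with respect to $\theta_0$ if

\noindent (i) $\overline B\subset\{t>0\}$;

\noindent (ii) $\displaystyle\min_{y\in\overline D}\theta_0\cdot y<\theta_0\cdot x<\max_{y\in\overline D}\theta_0\cdot y$ for all $(x,t)\in\overline B$.
\end{definition}

\begin{remark}
Every bare screen is admissible. If a body is present, the screen may be a slide under it, or just two small discs on opposite sides of it. Neither its shape nor its position relative to the body is known.
\end{remark}

For $d\in\mathbb S^2$ let $u^i=\ee^{\ii kX\cdot d}$. The total field $u=u^i+u^s\in H^1_{\rm loc}$ solves $\Delta u+k^2nu=0$ off the screen and the obstacle, with $n=1$ in the obstacle case. It vanishes on the screen and satisfies the boundary condition on the obstacle. The field $u^s$ is radiating, and
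$$
u^s(X)=\frac{\ee^{\ii k|X|}}{|X|}\Big\{u^\infty(\hat X,d)+\mathcal O(|X|^{-1})\Big\},\qquad \hat X=X/|X|.
$$

\begin{problem}\label{prob:bounded}
Given $|u^\infty(\hat X,d)|$ for $(\hat X,d)$ in a nonempty open subset of $\mathbb S^2\times\mathbb S^2$, determine the screen and the body up to a common translation.
\end{problem}

A vertical translation does not change the data, so nothing is lost by placing the screen at height $t=0$.

\subsection{Waves at an edge}

All our problems reduce to an equation on $D$. Write $e_\eta(x)=\ee^{\ii\eta\cdot x}$, let $\langle\cdot,\cdot\rangle$ be the bilinear pairing, and put $\hat f(\xi)=\langle f,e_{-\xi}\rangle$. Let $\Lambda$ be the Fourier multiplier on $\R^2$ with symbol $\sqrt{|\xi|^2-k^2}$ for $|\xi|>k$ and $-\ii\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$. It maps the trace of a radiating solution $U$ in $\{t>0\}$ to $-\partial_tU|_{t=0}$. The kernel of $\Lambda^{-1}$ is $2\Phi$.

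\begin{definition}[Admissible operator]\label{def:operator}
Let $\mu=\pm\frac12$. The operator $P=\Lambda^{2\mu}+K$ is admissible on $D$ if

\noindent (i) $K$ has a symmetric real-analytic kernel on $O\times O$, where $O\supset\overline D$ is open and connected;

\noindent (ii) $\mu\langle P^{\ii}g,\overline g\rangle<0$ for every nonzero distribution $g$ supported in $\overline D$, where $P^{\ii}$ is the operator whose kernel is the imaginary part of the kernel of $P$.
\end{definition}

The kernel of $P^{\ii}$ is smooth, since the imaginary part of the symbol has compact support. Let $\widetilde H^\mu(D)$ consist of the elements of $H^\mu(\R^2)$ supported in $\overline D$. Then $P:\widetilde H^\mu(D)\to H^{-\mu}(D)$ is coercive up to a compact operator, and it is injective by (ii). Its inverse $T$ is symmetric. We also write $T$ for its kernel, which is a distribution supported in $\overline D\times\overline D$.

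Let $\rho$ be smooth on $\overline D$, positive in $D$, and equal to the distance from $\partial D$ near $\partial D$. Let $\E=\rho^\mu C^\infty(\overline D)$, with functions extended by zero. Near $\overline D$, the operator $P$ is a classical elliptic pseudodifferential operator with even symbol and principal symbol $|\xi|^{2\mu}$. Hence it has type $\mu$ and factorization index $\mu$, and
\begin{equation}\label{regularity}
T:C^\infty(\overline D)\to\E\quad\text{is continuous}
\end{equation}
by \cite[Theorem 2]{Gru15}; see also \cite{CDD03}.

For $f\in\E$ and $a\in\partial D$ put $\gamma_l^af=\partial_\rho^l(\rho^{-\mu}f)(a)$. An \emph{edge functional} at $a$ is a finite linear combination of the $\gamma_l^a$ and their derivatives along $\partial D$. We call $f$ \emph{flat} on an arc of $\partial D$ if all $\gamma_l^af$ vanish there.

A unit vector $\theta\in\R^2$ is \emph{good} for $D$ if $\theta\cdot x$ attains its maximum and minimum over $\overline D$ at single points $a_+(\theta)$ and $a_-(\theta)$, at which the curvatures $\kappa_\pm$ of $\partial D$ are positive. The good directions form an open set, on which $a_\pm$ are smooth immersions. This set has full measure, by Sard's theorem for the Gauss map and because the boundary of the convex hull contains at most countably many maximal segments.

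\begin{lemma}\label{lem:stationary}
Let $\theta$ be good. Let $f\in\E$, and suppose that $\supp f$ meets $\partial D$ only in a short arc of positive curvature around $a_\pm=a_\pm(\theta)$. Then
\begin{equation}\label{stationary}
\hat f(\sigma\theta)\sim\sigma^{-\mu-3/2}\ee^{-\ii\sigma\theta\cdot a_\pm}\sum_{m\ge0}\sigma^{-m}\ell^\theta_{\pm,m}(f),\qquad\sigma\to+\infty,
\end{equation}
with remainders bounded by seminorms of $f$. The $\ell^\theta_{\pm,m}$ are edge functionals that depend only on the germ of $D$ at $a_\pm$, and
\begin{equation}\label{alpha}
\ell^\theta_{\pm,0}=\alpha_\pm(\theta)\gamma_0^{a_\pm},\qquad
\alpha_\pm(\theta)=\Gamma(\mu+1)\sqrt{2\pi/\kappa_\pm}\;\ee^{\pm\ii\pi(2\mu+3)/4}.
\end{equation}
The expansion of $\hat f(-\sigma\theta)$ is obtained by conjugating the exponential and the coefficients of the functionals. If either expansion vanishes for all $\theta$ in an open arc $I$, then $f$ is flat on $a_\pm(I)$.
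\end{lemma}

\begin{proof}
Write $x=x(\varsigma)+\rho\,\nu(\varsigma)$, where $\varsigma$ is arclength and $\nu$ is the inner normal, and let $J$ be the Jacobian. Integration in $\rho$ gives the expansion
$$
\ee^{-\ii\sigma\theta\cdot x(\varsigma)}\sum_{l\ge0}\frac{\Gamma(\mu+1+l)}{l!}\,
\big(\ii\sigma\,\theta\cdot\nu(\varsigma)\big)^{-\mu-1-l}\,\partial_\rho^l(J\rho^{-\mu}f)(\varsigma,0).
$$
Stationary phase in $\varsigma$, with $\theta\cdot\nu(a_\pm)=\mp1$, gives \eqref{stationary} and \eqref{alpha}. If $\gamma_0f,\dots,\gamma_{l-1}f$ vanish along the arc, then $\ell^\theta_{\pm,l}(f)$ is a nonzero multiple of $\gamma_l^{a_\pm}f$. The last assertion follows by induction on $l$.
\end{proof}

By \eqref{regularity}, an edge functional $\ell$ at $a$ defines a distribution $g_\ell$ supported in $\overline D$ through
$$
\langle g_\ell,\phi\rangle=\ell(T\phi).
$$
We write $g_a$ when $\ell=\gamma_0^a$. Physically, $g_\ell$ is the density produced by a source placed on the edge.

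\begin{lemma}\label{lem:singular}
Let $P$ be admissible and let $\ell$ be an edge functional at $a$.

\noindent (i) $Pg_\ell=0$ in $D$. Away from $a$, the distribution $g_\ell$ agrees locally with elements of $\E$.

\noindent (ii) Let $\omega$ be a unit vector that is not parallel to the inner normal $\nu$ at $a$. If $\chi\in C_c^\infty$ equals $1$ near $a$ and has sufficiently small support, then
\begin{equation}\label{local}
\langle\chi g_\ell,e_{\tau\omega}\rangle\sim\tau^{-\mu}\ee^{\ii\tau\omega\cdot a}\sum_{m\ge-M}c_m\tau^{-m},\qquad\tau\to+\infty,
\end{equation}
where $m$ runs over integers. The $c_m$ depend only on $k,\mu,\ell,\omega$ and the germ of $D$ at $a$. For $g_a$ we have $M=0$ and
\begin{equation}\label{WH}
c_0=\Gamma(\mu+1)^{-1}\big(|\omega\cdot\nu^\perp|-\ii\,\omega\cdot\nu\big)^{-\mu}.
\end{equation}

\noindent (iii) Put $r(a,b)=\gamma_0^bg_a$ for $b\ne a$. Then $\mu\im r(a,b)>0$ whenever $a,b\in\partial D$ are distinct and sufficiently close.
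\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(D)$ we have $\langle Pg_\ell,\phi\rangle=\ell(TP\phi)=\ell(\phi)=0$. So $Pg_\ell=0$ in $D$.

We use the structure of $T$ found in \cite[Theorems 1.3 and 4.4]{Gru15}; see also \cite[Section 2]{Gru18}. Regard $P$ as an operator on a torus containing $\overline D$. There is a classical elliptic operator $\Xi$ of order $-\mu$ that preserves support in $\overline D$. It maps $L^2(D)$ isomorphically onto $\widetilde H^\mu(D)$ and maps $C^\infty(\overline D)$, extended by zero, onto $\E$. The operator $Q=\Xi^*P\Xi$ has order zero and the transmission property, and its truncation $Q_D$ is elliptic in the Boutet de Monvel calculus. Since $Q_D$ is invertible on $L^2(D)$, its inverse belongs to this calculus, with order and class zero. Thus
$$
T=\Xi\,Q_D^{-1}\,(\Xi^*)_D .
$$
The rules of the calculus used below can be found in \cite[Chapter 10]{Gru09}.

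For $v\in C^\infty(\overline D)$, the boundary Taylor coefficients of $\rho^{-\mu}\Xi v$ are differential expressions in $v$, by the symbol calculus for conormal distributions \cite[Section 18.2]{Hor3}. Hence $v\mapsto\ell(\Xi Q_D^{-1}v)$ is the value at $a$ of a trace operator of integer order. This trace operator is the sum of a differential trace operator and one of class zero, and the transpose of the latter is a Poisson operator $\mathcal K$. Therefore
$$
g_\ell=\overline\Xi\,v_\ell,\qquad v_\ell=v_0+\mathcal K\delta_a,
$$
where $v_0$ is supported at $a$ and $\overline\Xi$ is the operator with the conjugate kernel. The function $\mathcal K\delta_a$ is smooth on $\overline D\setminus\{a\}$. Since $\overline\Xi$ is pseudolocal and has the same mapping properties as $\Xi$, assertion (i) follows.

In boundary coordinates centred at $a$, the Fourier transform of $v_\ell$ is, modulo a contribution from $C^\infty(\overline D)$, a polynomial plus a Poisson symbol $\mathrm k(\zeta',\zeta_n)$. On every cone $|\zeta_n|\le C|\zeta'|$ this is a classical symbol with integer degrees. Thus, microlocally away from the conormal bundle of $\partial D$, the distribution $v_\ell$ is a classical conormal distribution with respect to the point $a$. This property is invariant under changes of coordinates, and $\overline\Xi$ preserves it while shifting the degrees by $-\mu$. If $\supp\chi$ is small, the part of $\chi g_\ell$ microlocalized near the conormal bundle contributes $\mathcal O(\tau^{-\infty})$ in the direction $\omega$. This proves \eqref{local}. All symbols in the construction are computed locally, and the smoothing operator $K$ does not enter them. This gives the stated dependence of the $c_m$.

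The leading coefficient is that of the model operator on the half-plane, with symbol $(|\zeta'|-\ii\zeta_n)^\mu(|\zeta'|+\ii\zeta_n)^\mu$. Its inverse is obtained by applying the multiplier $(|\zeta'|-\ii\zeta_n)^{-\mu}$, truncating to the half-plane, and applying $(|\zeta'|+\ii\zeta_n)^{-\mu}$. The last step turns a jump of size one into $\rho^\mu/\Gamma(\mu+1)$ to leading order. This gives \eqref{WH}, and in particular $g_a\neq0$.

For (iii), let $\overline T$ be the inverse of $\overline P$. The identity $T-\overline T=-2\ii\,\overline TP^{\ii}T$ gives $\im g_a=-TP^{\ii}\overline{g_a}$. Hence
$$
\im r(a,b)=-\langle g_b,P^{\ii}\overline{g_a}\rangle .
$$
The kernel of $P^{\ii}$ is smooth, so the right-hand side is continuous on all of $\partial D\times\partial D$. On the diagonal it has the sign of $\mu$, by Definition \ref{def:operator}(ii).
\end{proof}

Next we need unique continuation from the edge. More general results are proved in \cite{DF21} by the same monotonicity method. In our situation a short argument suffices.

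\begin{lemma}\label{lem:UC}
Let $O\subset\R^2$ be open and connected, let $V\subset O$ be a disc, and let $z\in V\cap\overline D$. Let $g$ be a compactly supported distribution that is $C^\infty$ in $V$, vanishes in $V\setminus\overline D$, and vanishes to infinite order at $z$. Suppose that $\Lambda^{2\mu}g=\phi$ in $V\cap D$, where $\phi$ is real-analytic in $O$. Then $g=0$ in $O$.
\end{lemma}

\begin{proof}
Let $U$ be the radiating solution in $\{t>0\}$ whose data $(U,-\partial_tU)$ at $t=0$ are $(g,\Lambda g)$ if $\mu=\frac12$, and $(\Lambda^{-1}g,g)$ if $\mu=-\frac12$. By the Cauchy--Kovalevskaya theorem there is a solution $U_0$ of the Helmholtz equation near $O\times\{0\}$ with data $(0,\phi)$, respectively $(\phi,0)$.

The difference $w=U-U_0$ is smooth up to $V\times\{0\}$. One of its two Cauchy data equals $g$, and the other vanishes on $V\cap D$. Both therefore vanish to infinite order at $z$. By the equation, so does $w$.

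Let $W$ be the real or imaginary part of $w(x,t)\cosh(kx_4)$. It is harmonic in a four-dimensional half-ball centred at $(z,0,0)$. At almost every point of the flat boundary, either $\partial_tW=0$, or $W$ and its tangential derivatives vanish. So the flat boundary contributes nothing to Green's identity or to the Rellich--Pohozaev identity on concentric half-balls $B_R^+$. It follows in the usual way that Almgren's frequency
$$
R\int_{B_R^+}|\nabla W|^2\Big/\int_{\partial B_R\cap\{t>0\}}W^2
$$
is nondecreasing unless $W\equiv0$. A bounded frequency excludes vanishing to infinite order. Hence $W\equiv0$.

By analyticity, $w=0$ in a connected one-sided neighbourhood of $O\times\{0\}$. Taking boundary values gives $g=0$ in $O$.
\end{proof}

Since $\Lambda^{2\mu}g_a=-Kg_a$ in $D$ and $g_a\ne0$, Lemma \ref{lem:UC} shows that $g_a$ cannot vanish on an open subset of $D$. Thus
\begin{equation}\label{support}
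\supp g_a=\overline D .
\end{equation}

\begin{lemma}\label{lem:frequency}
Let $u$ be a compactly supported distribution on $\R^2$ and let $\theta$ be a unit vector. Suppose that $\hat u(\sigma\theta)\sim\sum_p\ee^{-\ii p\sigma}s_p(\sigma)$ as $\sigma\to+\infty$, where $p$ runs over finitely many distinct real numbers and each $s_p$ is a formal series in decreasing powers of $\sigma$. Then $s_p=0$ whenever $p\notin\theta\cdot\supp u$.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(\R)$ equal to $1$ near $p$, and equal to $0$ near $\theta\cdot\supp u$ and near the other exponents. Then $\psi(\theta\cdot x)u=0$. The Fourier transform of this product at $\sigma\theta$ is the convolution of $\sigma\mapsto\hat u(\sigma\theta)$ with $\hat\psi/2\pi$. Convolving term by term gives the expansion $\ee^{-\ii p\sigma}s_p(\sigma)$.
\end{proof}

\subsection{Phase retrieval from two opposite arcs}

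For a distribution $u$ put $u^\sharp=\overline{u(-\,\cdot)}$. For an admissible operator define
$$
F(\xi,\eta)=\langle Te_\eta,e_{-\xi}\rangle,\qquad C=T*T^\sharp ,
$$
where the convolution is taken in $\R^2\times\R^2$. Then $\langle C,e_{-\xi}\otimes e_\eta\rangle=|F(\xi,\eta)|^2$ for real $\xi,\eta$. Let $w(\theta)=\max_{x,y\in\overline D}\theta\cdot(x-y)$ be the width of $D$. The next theorem is the core of the paper. It uses $C$ only near one extreme point of its support.

\begin{theorem}\label{thm:core}
Let $P_j=\Lambda^{2\mu}+K_j$ be admissible on $D_j$, $j=1,2$, with the same $\mu$. Assume that $O_1=O_2=\R^2$, or that $D_1$ and $D_2$ are connected. Suppose that
\begin{equation}\label{hyp}
C_1=C_2\quad\text{in }\Pi\times\Pi,\qquad\Pi=\{x\in\R^2:\theta_0\cdot x>c\},
\end{equation}
for a unit vector $\theta_0$ and a number $c<\max_jw_j(\theta_0)$. Then there is $h\in\R^2$ such that $D_2=D_1+h$ and $K_2(x+h,y+h)=K_1(x,y)$ on $D_1\times D_1$.
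\end{theorem}

\begin{proof}
\emph{Step 1: localization.} The $C_j$ have compact support. So \eqref{hyp} persists, with a slightly larger $c$, under small changes of $\theta_0$. We may therefore assume that $\theta_0$ is good for both sets.

The support of $T_j$ contains the diagonal of $\overline{D_j}$. Otherwise $T_j\phi$ would vanish near some $x_0\in D_j$ for all test functions $\phi$ supported near $x_0$, and every such $\phi=P_jT_j\phi$ would be analytic there. By the theorem of supports \cite[Theorem 4.3.3]{Hor1}, the maximum of $\theta\cdot(x+y)$ on $\supp C_j$ is $2w_j(\theta)$. It is attained only where $\theta\cdot x=\theta\cdot y=w_j(\theta)$. Hence \eqref{hyp} gives $w_1=w_2=:w$ near $\theta_0$.

Choose cut-off functions $\chi_{j\pm}$ equal to $1$ near $a_{j\pm}(\theta_0)$, whose supports meet $\partial D_j$ in short arcs of positive curvature. Put $T_{j\pm}=\chi_{j\pm}T_j\chi_{j\pm}$. If $x,x'\in\overline{D_j}$ and $\theta_0\cdot(x-x')$ is close to $w(\theta_0)$, then $x$ is close to $a_{j+}(\theta_0)$ and $x'$ is close to $a_{j-}(\theta_0)$. After increasing $c<w(\theta_0)$ we thus have
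\begin{equation}\label{localized}
T_{1+}*T_{1-}^\sharp=T_{2+}*T_{2-}^\sharp\quad\text{in }\Pi\times\Pi .
\end{equation}

Let $Z$ be a closed disc containing both sets $\overline{D_j}-\overline{D_j}$. Choose an open arc $I\ni\theta_0$ of good directions so short that $w_1=w_2$ on $I$ and, for $j=1,2$:
\begin{itemize}
\item[(a)] $\chi_{j\pm}=1$ near $a_{j\pm}(I)$;
\item[(b)] $\mu\im r_j(a,b)>0$ for distinct $a,b$ on the same arc $a_{j\pm}(I)$;
\item[(c)] $\omega\cdot x<\omega\cdot(a-a')$ for all $\omega\in I$, $x\in Z\setminus\Pi$, $a\in a_{j+}(I)$ and $a'\in a_{j-}(I)$.
\end{itemize}
Fix distinct $\theta,\omega\in I$. Write $a_\pm=a_\pm(\theta)$ and $b_\pm=a_\pm(\omega)$. We omit the index $j$ when a formula holds for both values.

\emph{Step 2: the first expansion.} Let $g_{\pm,m}=g_\ell$ for $\ell=\ell^\theta_{\pm,m}$. By \eqref{regularity} and Lemma \ref{lem:stationary},
$$
\langle T_\pm e_\eta,e_{-\sigma\theta}\rangle\sim\sigma^{-\mu-3/2}\ee^{-\ii\sigma\theta\cdot a_\pm}\sum_{m\ge0}\sigma^{-m}\langle\chi_\pm g_{\pm,m},e_\eta\rangle ,
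$$
with remainders that grow at most polynomially in $\eta$. Consequently
$$
\langle T_+*T_-^\sharp,\,e_{-\sigma\theta}\otimes e_\eta\rangle\sim\sigma^{-2\mu-3}\ee^{-\ii\sigma w(\theta)}\sum_{m\ge0}\sigma^{-m}\langle z_m,e_\eta\rangle,
$$
where
$$
z_m=\sum_{m'+m''=m}(\chi_+g_{+,m'})*(\chi_-g_{-,m''})^\sharp .
$$
By Fourier inversion we may replace $e_\eta$ by any $\psi\in C_c^\infty(\Pi)$. Test the difference of the two sides of \eqref{localized} against $\psi$ in the second variable. The result is a distribution supported in $Z\setminus\Pi$. By (c) and Lemma \ref{lem:frequency},
\begin{equation}\label{zm}
z_{1,m}=z_{2,m}\quad\text{in }\Pi,\qquad m\ge0 .
\end{equation}

\emph{Step 3: the second expansion.} Split $\chi_\pm g_{\pm,m}$ into a piece supported very near $a_\pm$ and a remainder in $\E$. Apply Lemma \ref{lem:singular}(ii) to the first piece. Apply Lemma \ref{lem:stationary}, with the direction $\omega$, to the second. Collecting the results for all $m$ in one formal series, we get
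\begin{equation}\label{LR}
\sum_{m\geq0}\sigma^{-m}\langle\chi_\pm g_{\pm,m},e_{\tau\omega}\rangle\sim\tau^{-\mu}\big(L_\pm\ee^{\ii\tau\omega\cdot a_\pm}+R_\pm\ee^{\ii\tau\omega\cdot b_\pm}\big).
\end{equation}
Here $L_\pm$ and $R_\pm$ lie in the ring $\mathscr R$ of formal power series in $\sigma^{-1}$ whose coefficients are formal Laurent series in $\tau^{-1/2}$. The series $L_\pm$ describe single diffraction, and \emph{contain only integer powers of $\tau$}. The series $R_\pm$ describe double diffraction, and \emph{contain only powers in $\frac12+\mathbb Z$}. Their leading terms at order $\sigma^0$ are
\begin{equation}\label{leading}
L_\pm:\ \ \alpha_\pm(\theta)\,c_\pm,\qquad\quad
R_\pm:\ \ \alpha_\pm(\theta)\,\overline{\alpha_\pm(\omega)}\;r(a_\pm,b_\pm)\,\tau^{-3/2},
\end{equation}
where, by \eqref{WH},
$$
c_\pm=\Gamma(\mu+1)^{-1}\big(|\omega\cdot\theta^\perp|\pm\ii\,\omega\cdot\theta\big)^{-\mu},\qquad\overline{c_-}=c_+ .
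$$
By (b), none of the four series is zero.

It follows that $\tau^{2\mu}\sum_m\sigma^{-m}\langle z_m,e_{\tau\omega}\rangle\sim\mathsf A+\mathsf B+\mathsf X+\mathsf Y$, where
\begin{align*}
\mathsf A&=L_+\overline{L_-}\,\ee^{\ii\tau\omega\cdot(a_+-a_-)},&
\mathsf B&=R_+\overline{R_-}\,\ee^{\ii\tau\omega\cdot(b_+-b_-)},\\
\mathsf X&=R_+\overline{L_-}\,\ee^{\ii\tau\omega\cdot(b_+-a_-)},&
\mathsf Y&=L_+\overline{R_-}\,\ee^{\ii\tau\omega\cdot(a_+-b_-)}.
\end{align*}
We regard these as elements of the ring of finite sums $\sum_ps_p\ee^{\ii\tau p}$ with $s_p\in\mathscr R$. This ring is an integral domain. By \eqref{zm}, (c) and Lemma \ref{lem:frequency},
\begin{equation}\label{four}
\mathsf A_1+\mathsf B_1+\mathsf X_1+\mathsf Y_1=\mathsf A_2+\mathsf B_2+\mathsf X_2+\mathsf Y_2 .
\end{equation}

\emph{Step 4: recovery of the phase.} The terms $\mathsf A,\mathsf B$ contain only integer powers of $\tau$, and $\mathsf X,\mathsf Y$ only powers in $\frac12+\mathbb Z$. So \eqref{four} splits into
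$$
\mathsf A_1+\mathsf B_1=\mathsf A_2+\mathsf B_2,\qquad\mathsf X_1+\mathsf Y_1=\mathsf X_2+\mathsf Y_2 .
$$
Since $b_\pm$ are the unique extreme points in the direction $\omega$, we have $\omega\cdot(b_+-b_-)>\omega\cdot(a_+-a_-)$. The first identity therefore gives $\mathsf A_1=\mathsf A_2$ and $\mathsf B_1=\mathsf B_2$. Now $\mathsf X\mathsf Y=\mathsf A\mathsf B$. Thus the pairs $(\mathsf X_j,\mathsf Y_j)$ have the same sum and the same product, and
$$
(\mathsf X_1-\mathsf X_2)(\mathsf X_1-\mathsf Y_2)=0 .
$$

Suppose that $\mathsf X_1=\mathsf Y_2$. Comparing leading coefficients by \eqref{leading}, we obtain
\begin{multline*}
\alpha_{1+}(\theta)\overline{\alpha_{1-}(\theta)}\;\overline{\alpha_{1+}(\omega)}\;\overline{c_-}\;r_1(a_{1+},b_{1+})\\
=\alpha_{2+}(\theta)\overline{\alpha_{2-}(\theta)}\;\alpha_{2-}(\omega)\;c_+\;\overline{r_2(a_{2-},b_{2-})}.
\end{multline*}
By \eqref{alpha} and $\overline{c_-}=c_+$, the factors in front of $r_1$ and $\overline{r_2}$ have the same argument. Hence $r_1(a_{1+},b_{1+})$ is a positive multiple of $\overline{r_2(a_{2-},b_{2-})}$. This contradicts (b). We conclude that
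\begin{equation}\label{X}
\mathsf X_1=\mathsf X_2\qquad\text{for all distinct }\theta,\omega\in I .
\end{equation}

\emph{Step 5: two common arcs.} Equality of the exponents in \eqref{X} says that
$$
\omega\cdot\big(a_{2+}(\omega)-a_{1+}(\omega)\big)=\omega\cdot\big(a_{2-}(\theta)-a_{1-}(\theta)\big).
$$
Differentiate in $\omega$. The derivative of $a_{j+}(\omega)$ is orthogonal to $\omega$, so the same identity holds with the first factor $\omega$ on each side replaced by $\omega^\perp$. Therefore
$$
a_{2+}(\omega)-a_{1+}(\omega)=a_{2-}(\theta)-a_{1-}(\theta),
$$
and both sides equal a constant vector $h$.

Translate $D_2$ and $K_2$ by $-h$. This changes neither $C_2$ nor the series in \eqref{LR}. Now $D_1$ and $D_2$ coincide near the two arcs $a_\pm(I)$. In particular, they have the same functionals $\ell^\theta_{\pm,m}$, and Lemma \ref{lem:singular}(ii) gives $L_{1-}=L_{2-}$. Then \eqref{X} yields
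\begin{equation}\label{R}
R_{1+}=R_{2+}\qquad\text{for all distinct }\theta,\omega\in I .
\end{equation}

\emph{Step 6: unique continuation.} Let $O'$ be the component of $O_1\cap O_2$ that contains $a_+(I)$. Fix $\theta\in I$ and $m\ge0$, and let $g_1,g_2$ be the distributions $g_{+,m}$ of the two problems. By \eqref{R} and Lemma \ref{lem:stationary}, the difference $g_1-g_2$ is flat on $a_+(I\setminus\{\theta\})$. Near this arc it satisfies
$$
\Lambda^{2\mu}(g_1-g_2)=K_2g_2-K_1g_1\quad\text{in }D_1\cap D_2 ,
$$
and the right-hand side is analytic in $O'$. By Lemma \ref{lem:UC},
\begin{equation}\label{gequal}
g_1=g_2\quad\text{in }O' .
\end{equation}

For $m=0$, \eqref{gequal} and \eqref{support} give $\overline{D_1}\cap O'=\overline{D_2}\cap O'$. If $O'=\R^2$, this says $D_1=D_2$. In general this common set is open in each $\overline{D_j}$. It is also closed, because its limit points lie in $\overline{D_1}\cap\overline{D_2}\subset O_1\cap O_2$ and hence in $O'$. So $D_1=D_2$ in the connected case as well. In both cases $D:=D_1=D_2$ satisfies $\overline D\subset O'$.

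Finally, let $\phi\in C^\infty(\overline D)$ and $f=T_1\phi-T_2\phi\in\E$. By \eqref{gequal}, $\ell^\theta_{+,m}(f)=0$ for all $m$ and all $\theta\in I$. Thus $f$ is flat on $a_+(I)$. Moreover $\Lambda^{2\mu}f=K_2T_2\phi-K_1T_1\phi$ in $D$. A second application of Lemma \ref{lem:UC} gives $f=0$. Hence $T_1=T_2$, and so $K_1=K_2$ on $D\times D$.
\end{proof}

\subsection{Uniqueness result}

We can now solve Problem \ref{prob:bounded}.

\begin{theorem}\label{thm:bounded}
Let $(D_1,B_1)$ and $(D_2,B_2)$ be admissible scatterers with respect to $\theta_0$. Suppose that, at one arbitrary wavenumber $k>0$,
$$
|u_1^\infty(\hat X,d)|=|u_2^\infty(\hat X,d)|
$$
on a nonempty open subset of $\mathbb S^2\times\mathbb S^2$. Then there is $h\in\R^2$ such that $D_2=D_1+h$, and the following hold.

\noindent (i) If $B_1$ and $B_2$ are obstacles, then $B_2=B_1+(h,0)$ and the boundary conditions coincide.

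\noindent (ii) If $B_1$ and $B_2$ are media, then $n_2(x+h,t)=n_1(x,t)$.
\end{theorem}

\begin{proof}
Let $G=\Phi+H$ be the radiating Green's function of the body alone. The function $H$ is symmetric, and it is real-analytic outside $\overline B$. Let $P=\Lambda^{-1}+K$, where $K(x,y)=2H((x,0),(y,0))$, so that $P$ has the kernel $2G$.

For a density $g$ on $\overline D$, let $v^\infty$ be the far-field pattern of $v=\int G(\cdot,(y,0))g(y)\,\mathrm dy$. Green's identity gives
$$
\langle P^{\ii}g,\overline g\rangle\ge2k\|v^\infty\|^2_{L^2(\mathbb S^2)} ,
$$
first for smooth $g$ and then, by continuity, for distributions. If $v^\infty=0$, then $v=0$ outside the scatterer by Rellich's lemma, and the jump relation gives $g=0$. So $P$ is admissible, with $\mu=-\frac12$ and $O=\R^2$.

Let $\Sigma=(\overline D\times\{0\})\cup\overline B$. The boundary value problem for $u^s$ makes sense with any $u^i\in C^\infty(\R^3)$ as data. Extend $u^s$ by zero inside an obstacle, and define $\mathcal U$ by $(\Delta+k^2)u^s=2\,\mathcal Uu^i$. The kernel of $\mathcal U$ is a distribution supported in $\Sigma\times\Sigma$, and
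$$
u^\infty(\hat X,d)=-\frac1{2\pi}\big\langle\mathcal U,\ \ee^{-\ii k\hat X\cdot X}\otimes\ee^{\ii kd\cdot Y}\big\rangle .
$$
For $X$ near the screen, this kernel is a single layer in $X$. If $u^i$ vanishes near $\overline B$, then $u^s$ is the potential with kernel $G$ and density $-2T(u^i|_D)$. So the kernel of $\mathcal U$ equals $T(x,y)\delta(t)\delta(s)$ when $X$ and $Y$ are both near the screen.

Put $\mathcal C=\mathcal U_1*\mathcal U_1^\sharp-\mathcal U_2*\mathcal U_2^\sharp$. It is supported in $S\times S$, where $S=(\Sigma_1-\Sigma_1)\cup(\Sigma_2-\Sigma_2)$. By analyticity, $|u_1^\infty|^2=|u_2^\infty|^2$ on all of $\mathbb S^2\times\mathbb S^2$. Hence the Fourier transform of $\mathcal C$ vanishes on $k\mathbb S^2\times k\mathbb S^2$. Let $S^e$ be the unbounded component of $\R^3\setminus S$. Rellich's lemma, applied in each variable, gives
\begin{equation}\label{rellich}
\big\langle\mathcal C,\ \Phi(\cdot,X)\otimes\Phi(\cdot,Y)\big\rangle=0,\qquad X,Y\in S^e .
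\end{equation}

By Definition \ref{def:scatterer}(ii), there is $c<\max_jw_j(\theta_0)$ such that only differences of two points of a screen reach the half-space $\Pi\times\R$, where $\Pi=\{\theta_0\cdot x>c\}$. Consequently, $\Pi\times(\R\setminus\{0\})\subset S^e$. Over this half-space $\mathcal C$ is a single layer in its first variable, and
$$
\mathcal C=(C_1-C_2)(x,y)\,\delta(t)\delta(s)\quad\text{for }x,y\in\Pi .
$$
Fix $Y\in S^e$, and take the jump of the normal derivative of \eqref{rellich} as $X$ crosses $\Pi\times\{0\}$. This shows that the density of the single layer, tested against any element of $C_c^\infty(\Pi)$, is a distribution in the second variable whose potential vanishes in $S^e$. Taking the jump once more gives $C_1=C_2$ in $\Pi\times\Pi$.

Theorem \ref{thm:core} now applies. After a horizontal translation, $D_1=D_2$ and $K_1=K_2$ on $D_1\times D_1$. By analyticity, $H_1=H_2$ whenever both points lie on the plane $t=0$. A radiating solution in $\{t<0\}$ with zero trace vanishes, by odd reflection. Applying this in each variable gives $H_1=H_2$ in the lower half-space, and hence outside a large ball. By mixed reciprocity, the two bodies alone have the same far-field pattern, including its phase, for all directions. Assertions (i) and (ii) follow from \cite[Theorems 5.6 and 10.5]{CK13}.
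\end{proof}

\begin{remark}
With no body, Theorem \ref{thm:bounded} distinguishes the two rows of discs in \eqref{homometric} at every frequency. It also distinguishes $D$ from $-D$, unless $D$ has a centre of symmetry. The latter is due to radiation. For $k=0$ the kernel $T$ is real, Lemma \ref{lem:singular}(iii) fails, and $D$ and $-D$ have the same $|F|$.
\end{remark}

%=============================================================
\section{Uniqueness for inverse scattering by locally perturbed half-spaces}\label{sec:half}

\subsection{Problem statement}

We now let $D$ be an aperture in the infinite plane $\{t=0\}$. The rest of the plane is sound-soft on both faces or sound-hard on both faces. Below the plane, waves propagate in a Lipschitz domain $\Omega\subset\R^3_-=\{t<0\}$ whose boundary part $\partial\Omega\cap\R^3_-$ is sound-soft. The refractive index $n$ is bounded, satisfies $\im n\ge0$, and equals $1$ outside a compact subset of $\R^3_-$. The \emph{closed problem} is the boundary value problem in $\Omega$ obtained by imposing the boundary condition of the plane on $D$ as well.

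\begin{definition}[Admissible perturbation]\label{def:perturbation}
The triple $(D,\Omega,n)$ is an admissible perturbation if it is of one of the following kinds.

\noindent (I) $\Omega$ is $\R^3_-$ with a compact subset, possibly empty, removed. In this case we put $O=\R^2$.

\noindent (II) $D$ is connected and $\Omega$ is a bounded cavity. It contains $O\times(-\varepsilon,0)$ for some connected open set $O\supset\overline D$ and some $\varepsilon>0$. The homogeneous closed problem has only the trivial solution.
\end{definition}

\begin{remark}
In case (I) the closed problem is uniquely solvable for every $k$, by reflection and Rellich's lemma. In case (II) the rim of the cavity is a thin overhang, which may be arbitrarily narrow. The last condition in (II) excludes only the eigenfrequencies of the closed cavity.
\end{remark}

Let $d=(d',d_3)$ with $d_3<0$, and put $\tilde d=(d',-d_3)$. In the upper half-space the total field is
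$$
u=\ee^{\ii kX\cdot d}\mp\ee^{\ii kX\cdot\tilde d}+u^s ,
$$
with the upper sign for a sound-soft plane and the lower sign for a sound-hard one. The field $u^s$ is radiating, with far-field pattern $u^\infty(\hat X,d)$ for $\hat X=(\hat X',\hat X_3)$, $\hat X_3>0$. In $\Omega$ we have $\Delta u+k^2nu=0$, with the radiation condition in case (I). Both $u$ and $\partial_tu$ are continuous across $D$.

\begin{problem}\label{prob:half}
Given $|u^\infty(\hat X,d)|$ on a nonempty open set of pairs with $\hat X_3>0>d_3$, determine the boundary condition on the plane, the aperture, and the structure behind it, up to a horizontal translation.
\end{problem}

\subsection{Uniqueness results}

Let $G$ be the Green's function of the closed problem, and write
$$
G(X,Y)=\Phi(X,Y)\mp\Phi(X,(y,-s))+H(X,Y).
$$
By odd or even reflection, $H$ extends across $O\times\{0\}$ as a solution of the Helmholtz equation in each variable. It is therefore real-analytic there.

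\begin{lemma}\label{lem:reduction}
For a sound-soft plane let $\mu=\frac12$ and $K=-\frac12\partial_t\partial_sH|_{t=s=0}$. For a sound-hard plane let $\mu=-\frac12$ and $K=\frac12H|_{t=s=0}$. Then $P=\Lambda^{2\mu}+K$ is admissible on $D$. With $\xi=k\hat X'$ and $\eta=kd'$,
\begin{equation}\label{farfield}
2\pi u^\infty(\hat X,d)=
\begin{cases}
k^2\hat X_3d_3\,F(\xi,\eta)&\text{for a sound-soft plane},\\
-F(\xi,\eta)&\text{for a sound-hard plane}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In the sound-soft case let $g=u|_{t=0}$. On $D$, the value of $\partial_tu$ is $2\ii kd_3e_\eta-\Lambda g$ from above and $(\Lambda+2K)g$ from below. Hence $g=\ii kd_3Te_\eta$. Above the plane $u^s=-2\partial_t\int\Phi g$, which gives \eqref{farfield}.

In the sound-hard case let $g=\partial_tu|_{t=0}$. On $D$, the value of $u$ is $2e_\eta-\Lambda^{-1}g$ from above and $(\Lambda^{-1}+2K)g$ from below. Hence $g=Te_\eta$. Now $u^s=-2\int\Phi g$, which again gives \eqref{farfield}.

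In both cases $2P=\Lambda^{2\mu}+P_-$, where $P_-=\Lambda^{2\mu}+2K$ is the Dirichlet-to-Neumann or Neumann-to-Dirichlet map of $\Omega$. Green's identity and $\im n\ge0$ give $\mu\langle P_-^{\ii}g,\overline g\rangle\le0$. For $\Lambda^{2\mu}$ the same inequality is strict when $g\ne0$, because the entire function $\hat g$ cannot vanish on $\{|\xi|<k\}$.
\end{proof}

\begin{theorem}\label{thm:half}
Let $(D_j,\Omega_j,n_j)$, $j=1,2$, be admissible perturbations of the same kind. Suppose that, at one wavenumber $k>0$,
$$
|u_1^\infty(\hat X,d)|=|u_2^\infty(\hat X,d)|
$$
on a nonempty open set of pairs with $\hat X_3>0>d_3$. Then the two planes carry the same boundary condition, and there is $h\in\R^2$ such that
\begin{equation}\label{conclusion}
D_2=D_1+h,\qquad u_2^\infty(\hat X,d)=\ee^{\ii k(d'-\hat X')\cdot h}\,u_1^\infty(\hat X,d)
\end{equation}
for all such pairs of directions. Moreover, the following hold.

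\noindent (i) If $n_1=n_2\equiv1$, then $\Omega_2=\Omega_1+(h,0)$.

\noindent (ii) If $\Omega_1=\Omega_2=\R^3_-$, then $n_2(x+h,t)=n_1(x,t)$.
\end{theorem}

\begin{proof}
By \eqref{farfield}, $4\pi^2|u^\infty|^2$ equals $|F|^2$ for a sound-hard plane and
$$
(k^2-|\xi|^2)(k^2-|\eta|^2)\,|F|^2
$$
for a sound-soft plane. Both expressions are real-analytic on $\R^2\times\R^2$, so the data determine them everywhere. The first is nonnegative. The second takes negative values, since $F$ is entire and not identically zero. Thus the boundary conditions coincide, and $|F_1|=|F_2|$ on $\R^2\times\R^2$. Equivalently, $C_1=C_2$. Theorem \ref{thm:core} and Lemma \ref{lem:reduction} give \eqref{conclusion}.

Translate so that $h=0$, and write $D=D_1=D_2$. Then $K_1=K_2$ on $D\times D$. Together with the boundary condition, this says that $H_1-H_2$ has zero Cauchy data on $D$ in both variables. Hence $G_1(X,Y)=G_2(X,Y)$ for $X,Y$ just below $D$.

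In case (i), let $W$ be the component of $\Omega_1\cap\Omega_2$ adjacent to $D$. By analyticity, $G_1=G_2$ on $W\times W$ off the diagonal. Suppose that $\Omega_1\ne\Omega_2$. After interchanging the indices if necessary, $W\ne\Omega_2$. As $\Omega_2$ is connected, there is a point $X^*\in\partial W\cap\Omega_2$, and it lies on the sound-soft part $\partial\Omega_1\cap\R^3_-$. For $Y\in W$, continuity up to a Lipschitz boundary gives $G_2(X^*,Y)=G_1(X^*,Y)=0$. But $G_2(X^*,Y)$ is unbounded as $Y\to X^*$. This contradiction proves (i).

In case (ii), choose concentric balls $B'\Subset B''\Subset\R^3_-$ such that $B'$ contains the supports of $n_j-1$. By analyticity, $G_1=G_2$ outside $\overline{B'}$. The resolvent identity then gives
$$
\int_{B'}(n_1-n_2)\,G_1(\cdot,X)\,G_2(\cdot,Y)=0,\qquad X,Y\in\R^3_-\setminus\overline{B'} .
$$
Suppose that $\psi\in L^2(B')$ annihilates all the functions $G_j(\cdot,X)$ with such $X$. Its potential $v=\int G_j\psi$ vanishes outside $\overline{B'}$, and $(\Delta+k^2n_j)v=-\psi$. Integration by parts shows that $\psi$ annihilates every solution of $\Delta u+k^2n_ju=0$ in $B''$. These solutions can therefore be approximated in $L^2(B')$ by linear combinations of the $G_j(\cdot,X)$. Hence $\int(n_1-n_2)u_1u_2=0$ for all pairs of such solutions. The completeness of their products (see \cite{SU87} and \cite[Section 10.2]{CK13}) gives $n_1=n_2$.
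\end{proof}

\begin{remark}
Take $K=0$. Then the two lines of \eqref{farfield} are the far-field patterns of the bare sound-hard and sound-soft screen $\overline D\times\{0\}$, in that order; this is Babinet's principle. The first paragraph of the proof thus shows that the phaseless data determine a bare flat screen of either type, together with its type, up to translation.
\end{remark}

\begin{remark}
The proof uses the dimension and the smoothness of the edge. In two dimensions the exponents of single and double diffraction differ by an integer, so Step 4 of Theorem \ref{thm:core} does not apply. Screens with corners are not covered either. The analytic continuation of the data is severely ill-posed, and we make no claim about stability.
\end{remark}

\end{document}
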